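\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\inc}{\hookrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Complex structures on Euclidean motion groups]{Complex structures on Euclidean motion groups from a single rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

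\begin{abstract}
We give a short proof of the theorem of Barberis and Dotti that $(S^1)^s\times E(n)$ has a left invariant complex structure for some $s\in\{0,1\}$, including the holomorphic inclusions between the corresponding Lie algebras. The complex structure on $\fe(4k+3)$ is read off from the signs of the eigenvalues of one infinitesimal rotation, and all other cases follow by restriction.

The same proof applies to the pseudo-Euclidean algebras $\fe(p,q)$ with $pq$ even, in particular to the Poincar\'e algebra $\fe(4k+2,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Giving a left invariant complex structure on a Lie group with Lie algebra $\fg$ amounts to giving a decomposition
\[ \fg^{\cc}=\fg^{1,0}\oplus\fg^{0,1} \]
into two conjugate complex subalgebras. Samelson [\ref{sam}] and Wang [\ref{wang}] found such a decomposition for every compact $\fg$ of even dimension: $\fg^{1,0}$ consists of the positive root spaces and half of a Cartan subalgebra. D.~Snow [\ref{snow}] classified the regular complex structures in the reductive case. More recently, Pham [\ref{pham}] carried Samelson's construction over to the tangent group of a compact Lie group. The general problem of extending a complex structure from an ideal was studied by Campoamor-Stursberg, Cardoso and Ovando [\ref{cco}].

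Let $\fe(n)=\so(n)\ltimes\rr^n$ be the Lie algebra of the Euclidean group $E(n)$. Barberis and Dotti proved in [\ref{bd}, Theorem 3.6] that $\fe(n)$ or $\rr\oplus\fe(n)$ has a complex structure, and that these structures are compatible as $n$ runs from $4k$ to $4k+3$. Their proof starts from a complex structure on $\so(n)$ or $\rr\oplus\so(n)$, given by the root decomposition, and extends it over the translations according to the residue of $n$ modulo $4$. For $n=2r$ they split $\so(2r)$ into $\fu(r)$ and a complement, and check on each summand the hypotheses of a criterion for semidirect products. For odd $n$ the Nijenhuis tensor is evaluated on the additional basis vectors.

In this note we prove the same theorem without dividing the integrability argument into cases. Two observations are responsible for this. First, Samelson's argument needs only one element $H$ with abelian centralizer such that $\ad H$ is diagonalizable with imaginary eigenvalues. It can therefore be applied to a whole motion algebra, with no distinction between rotations and translations. Second, it is enough to treat $\fe(4k+3)$, since the other three algebras are complex subalgebras of it. The eigenvalues of $\ad H$ are found by regarding $\fe(4k+3)$ as $\Lambda^2\rr^{4k+4}$, and no other information about the bracket is needed beyond the fact that block diagonal matrices supported in different blocks commute.

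Section 2 fixes the notation. In Section 3 we look at $\fe(3)$, prove the theorem (Theorem~\ref{main}), and extend it to indefinite metrics. Everything used is proved here. The use of positive eigenspaces is Samelson's idea, the description of $\fe(n)$ by means of $\so(n+1)$ is the one familiar from the contractions of In\"on\"u and Wigner [\ref{iw}], and the complex structures obtained on the Euclidean algebras are those of [\ref{bd}]. Our contribution is the shorter proof.

\section{Preliminaries}

All Lie algebras are finite dimensional. An endomorphism $J$ of a real Lie algebra $\fg$ with $J^2=-1$ is a \emph{complex structure} if the tensor
\[ N_J(x,y)=J[x,y]-[Jx,y]-[x,Jy]-J[Jx,Jy] \]
vanishes. A $J$-stable subalgebra then inherits a complex structure, and its inclusion is \emph{holomorphic}, that is, it commutes with the complex structures. We write $\fg^{1,0}$ and $\fg^{0,1}$ for the eigenspaces of $J$ in $\fg^{\cc}$ with eigenvalues $i$ and $-i$. The following criterion is standard.

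\begin{lem}\label{crit}
If $\fg^{1,0}$ is a subalgebra of $\fg^{\cc}$, then $N_J=0$.
\end{lem}

\begin{proof}
For $x,y\in\fg^{1,0}$ we have $N_J(x,y)=2(J-i)[x,y]=0$ and $N_J(\bar x,\bar y)=\overline{N_J(x,y)}=0$, while the terms of $N_J(x,\bar y)$ cancel in pairs.
\end{proof}

Let $e_1,\dots,e_{n+1}$ be the standard basis of $\rr^{n+1}$ and let $P=\diag(1,\dots,1,0)$. The usual matrix form of the Euclidean algebra is
\[ \fe(n)=\left\{\begin{pmatrix}A&v\\0&0\end{pmatrix}: A\in\so(n),\ v\in\rr^n\right\}=\{PS : S\in\so(n+1)\}. \]
The map $S\mapsto PS$ is injective on skew-symmetric matrices, so the formula
\[ u\wedge v:=P(uv^t-vu^t),\qquad u,v\in\cc^{n+1}, \]
identifies the vector spaces $\Lambda^2\cc^{n+1}$ and $\fe(n)^{\cc}$. If $H$ is a skew-symmetric matrix commuting with $P$, then $[H,PS]=P(HS+SH^t)$, that is,
\begin{equation}\label{leibniz}
[H,u\wedge v]=Hu\wedge v+u\wedge Hv .
\end{equation}
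The elements $f_{a,b}=e_a\wedge e_b$, $1\le a<b\le n+1$, form a basis of $\fe(n)$. Those with $b\le n$ span $\so(n)$, and $f_{a,n+1}$ is the translation by $e_a$, which we also denote by $e_a$.

\section{Complex structures on motion algebras}

\subsection{The Euclidean algebra $\fe(3)$}
Take $H=-f_{1,2}$. Its centralizer is the abelian algebra spanned by the rotation $f_{1,2}$ and the translation $e_3$ along its axis. The operator $\ad H$ acts as a quarter turn on the planes $\spn\{f_{1,3},f_{2,3}\}$ and $\spn\{e_1,e_2\}$. Put $J=\ad H$ on these planes and $Jf_{1,2}=e_3$, $Je_3=-f_{1,2}$. Then $\fe(3)^{1,0}$ is the sum of $\cc(f_{1,2}-ie_3)$ and the $i$-eigenspace of $\ad H$. It is a subalgebra because eigenvalues add under brackets and $2i$ is not an eigenvalue. The general case differs only in having more eigenvalues.

\subsection{Main results}
Suppose that $H\in\fg$ and that $\ad H$ is diagonalizable on $\fg^{\cc}$ with eigenvalues in $i\rr$. Let $\fa\subset\fg$ be the centralizer of $H$, and set
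\[ \fg_\lambda=\{x\in\fg^{\cc}:[H,x]=i\lambda x\},\qquad \fg_+=\bigoplus_{\lambda>0}\fg_\lambda . \]
Since $\overline{\fg_\lambda}=\fg_{-\lambda}$, we have $\fg^{\cc}=\fa^{\cc}\oplus\fg_+\oplus\overline{\fg_+}$. The next proposition is Samelson's argument, stated without compactness.

\begin{prop}\label{sign}
Assume that $\fa$ is abelian. Then any endomorphism $J$ of $\fa$ with $J^2=-1$ extends to a complex structure on $\fg$ by setting $J=i$ on $\fg_+$ and $J=-i$ on $\overline{\fg_+}$.
\end{prop}

\begin{proof}
The extension commutes with conjugation, so it is real, and $\fg^{1,0}=\fa^{1,0}\oplus\fg_+$. The Jacobi identity gives $[\fg_\lambda,\fg_\mu]\subset\fg_{\lambda+\mu}$, and $\fg_0=\fa^{\cc}$ is abelian. Hence $[\fg^{1,0},\fg^{1,0}]\subset\fg_+$, and Lemma~\ref{crit} applies.
\end{proof}

We come to the theorem of Barberis and Dotti. In its statement, $\fe(r)$ is embedded in a larger Euclidean algebra by means of the first $r$ coordinates. The translation $e_{r+1}$ commutes with it, so $\fe(r)\oplus\rr e_{r+1}\cong\rr\oplus\fe(r)$.

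\begin{teo}\label{main}
For every integer $k\ge0$, the four Lie algebras
\begin{equation}\label{chain}
\fe(4k)\inc\fe(4k+1)\oplus\rr e_{4k+2}\inc\fe(4k+2)\oplus\rr e_{4k+3}\inc\fe(4k+3)
\end{equation}
have complex structures for which the inclusions are holomorphic. In particular, $\rr^s\oplus\fe(n)$ has a complex structure, and $(S^1)^s\times E(n)$ a left invariant one, where $s=0$ for $n\equiv0,3\pmod 4$ and $s=1$ for $n\equiv1,2\pmod 4$.
\end{teo}

\begin{proof}
Let $m=2k+2$ and $\fg=\fe(4k+3)$, so that $\fg^{\cc}=\Lambda^2\cc^{2m}$. For $1\le j\le m$ put
\[ h_j=f_{2j-1,2j},\qquad w_j=e_{2j-1}-ie_{2j}\in\cc^{2m}. \]
The $h_j$ commute, since they are supported in different diagonal $2\times2$ blocks. The matrix $H=\sum_{j<m}(j-m)h_j$ is skew-symmetric, commutes with $P$, and satisfies $Hw_j=i(m-j)w_j$ for all $j\le m$. By \eqref{leibniz}, the elements
\[
\begin{array}{lll}
w_j\wedge\bar w_j=2ih_j, & & \text{with eigenvalue } 0,\\[2pt]
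w_j\wedge\bar w_r, & j<r, & \text{with eigenvalue } i(r-j),\\[2pt]
w_j\wedge w_r, & j<r, & \text{with eigenvalue } i(2m-j-r),
\end{array}
\]
together with the conjugates of the last two families, form a basis of eigenvectors of $\ad H$. Therefore $\fa=\spn_{\rr}\{h_1,\dots,h_m\}$, which is abelian of even dimension, and
\[ \fg_+=\spn_{\cc}\{w_j\wedge e_l: l>2j\}=\spn_{\cc}\{f_{2j-1,l}-if_{2j,l}: l>2j\}. \]
By Proposition~\ref{sign}, $\fg$ has a complex structure $J$ with
\begin{equation}\label{J}
Jh_{2j-1}=h_{2j}\quad(1\le j\le k+1),\qquad Jf_{2j-1,l}=f_{2j,l}\quad(2\le 2j<l\le 2m).
\end{equation}

Formula \eqref{J} divides the basis $\{f_{a,b}\}$ into pairs, each spanning a $J$-stable plane. Reading \eqref{chain} from right to left, we pass from one algebra to the next by deleting, in turn, the basis vectors
\begin{enumerate}
\item[(i)] $f_{a,4k+3}$ for $a\le4k+2$;
\item[(ii)] $f_{a,4k+2}$ for $a\le4k$, together with $h_{2k+1}$ and $h_{2k+2}=e_{4k+3}$;
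\item[(iii)] $f_{a,4k+1}$ for $a\le4k$, together with $f_{4k+1,2m}=e_{4k+1}$ and $f_{4k+2,2m}=e_{4k+2}$.
\end{enumerate}
Each list is a union of pairs. Hence all four subalgebras are $J$-stable, which proves the theorem.
\end{proof}

The proof used very little about $P$, and changing its signs gives the indefinite case. Write $\fe(p,q)=\so(p,q)\ltimes\rr^{p,q}$. The second assertion below is [\ref{bd}, Theorem 3.7].

\begin{teo}\label{indef}
If $pq$ is even, then $\rr^s\oplus\fe(p,q)$ has a complex structure for some $s\in\{0,1\}$. The Poincar\'e algebra $\fe(4k+2,1)$ has a complex structure for which the inclusion of $\fe(4k+2)\oplus\rr e_{4k+3}$ is holomorphic.
\end{teo}

\begin{proof}
Choose $k$ with $4k\le p+q\le4k+3$ and let $m=2k+2$. As $p$ and $q$ are not both odd, there are signs $\varepsilon_j=\pm1$ such that the first $p+q$ diagonal entries of
\[ P=\diag(\varepsilon_1,\varepsilon_1,\dots,\varepsilon_{m-1},\varepsilon_{m-1},\varepsilon_m,0) \]
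consist of $p$ entries $1$ and $q$ entries $-1$. Now $\fg=\{PS:S\in\so(2m)\}$ is the motion algebra of the metric on $\rr^{2m-1}$ given by the nonzero entries of $P$. Define $\wedge$, $f_{a,b}$ and $h_j$ using this $P$. The matrix $H$ of the previous proof equals $\sum_{j<m}(j-m)\varepsilon_jh_j$, so it lies in $\fg$, and it still commutes with $P$. Thus \eqref{leibniz} holds, and that proof applies unchanged. One of the four resulting complex subalgebras is $\rr^s\oplus\fe(p,q)$. For the second assertion take $\varepsilon_1=\dots=\varepsilon_{m-1}=1$ and $\varepsilon_m=-1$, and consider the last inclusion of the chain.
\end{proof}

If one asks only for existence, and not for the inclusions, then coordinates can be dispensed with and $\so(n)$ can be replaced by the Lie algebra of any compact group.

\begin{corol}\label{compact}
Let $K$ be a compact Lie group with Lie algebra $\fk$, and let $\fv$ be a finite dimensional real representation of $K$. Then $\rr^s\oplus(\fk\ltimes\fv)$ has a complex structure, where $s\in\{0,1\}$ makes the dimension even.
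\end{corol}

\begin{proof}
Let $\fg=\rr^s\oplus(\fk\ltimes\fv)$ and let $\ft$ be a maximal abelian subalgebra of $\fk$. The operators $\ad x$, $x\in\ft$, commute and are skew-symmetric for a $K$-invariant inner product on $\fg$. They are therefore simultaneously diagonalizable on $\fg^{\cc}$, with imaginary weights. Choose $H\in\ft$ on which no nonzero weight vanishes. Its centralizer is $\fa=\rr^s\oplus\ft\oplus\{v\in\fv:\ft\cdot v=0\}$. This is abelian, and its dimension $\dim\fg-2\dim_{\cc}\fg_+$ is even, so Proposition~\ref{sign} applies.
\end{proof}

\begin{rem}
For $\fv=0$ the corollary is Samelson's theorem [\ref{sam}]. For the adjoint representation it is Pham's theorem [\ref{pham}] on the tangent group $TK$, which is proved there by evaluating the Nijenhuis tensor on root vectors.
\end{rem}

\section*{References}
\begin{small}
\begin{enumerate}
\item\label{bd} M. L. Barberis and I. G. Dotti, {\it Complex structures on affine motion groups}, arXiv:math/0307375 (2003).
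\item\label{cco} R. Campoamor-Stursberg, I. E. Cardoso and G. P. Ovando, {\it Extending invariant complex structures}, arXiv:1406.4091 (2014).
\item\label{iw} E. In\"on\"u and E. P. Wigner, {\it On the contraction of groups and their representations}, Proc. Nat. Acad. Sci. USA {\bf 39} (1953), 510--524.
\item\label{pham} D. N. Pham, {\it Samelson complex structures for the tangent Lie group}, arXiv:2406.07241 (2024).
\item\label{sam} H. Samelson, {\it A class of complex analytic manifolds}, Portugal. Math. {\bf 12} (1953), 129--132.
\item\label{snow} D. Snow, {\it Invariant complex structures on reductive Lie groups}, J. Reine Angew. Math. {\bf 371} (1986), 191--215.
\item\label{wang} H.-C. Wang, {\it Closed manifolds with homogeneous complex structure}, Amer. J. Math. {\bf 76} (1954), 1--32.
\end{enumerate}
\end{small}

\end{document}
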